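\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\S{\mathbb{S}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\A{\mathbb{A}}
\def\W{\mathbb{W}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Law}{Law}

\title{Setwise Convergence and Long-Run Values of Markov Decision Models
with Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves the existence of the uniform value for Partially Observable
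Markov Decision Processes with Borel state and observation spaces, compact
action sets, and bounded costs. The normalized finite-horizon and discounted
values converge to the optimal average cost, and a single nonrandomized policy
is $\eps$-optimal for all long horizons and all discount factors close to one.
Apart from continuity in the action, there are two assumptions: the state
distributions are asymptotically dominated, and the remote past carries a
bounded amount of information about the current state. Ergodicity, filter
stability, and continuity in the state are not required. Both assumptions hold,
for an arbitrary observation channel, if the transition probabilities satisfy
Doeblin's condition. The bound on the information cannot be replaced with any
rate of growth. The main step of the proof shows that Bayes's formula is
preserved in limits of occupation measures even when it is discontinuous.
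\end{abstract}

\section{Introduction}\label{S1}

This paper studies long-run criteria for Partially Observable Markov Decision
Processes (POMDPs) with general state spaces. For expected total costs, the
passage from finite to Borel models was made by Feinberg et al.~\cite{FKZ14,FKZ16}.
They found conditions under which Bayes's formula is continuous. Under these
conditions the Completely Observable Markov Decision Process (COMDP), whose
states are the posterior distributions, has weakly continuous transition
probabilities; see also Kara et al.~\cite{KSY} and Feinberg et al.~\cite{FKZ22}.
We ask what happens when the horizon tends to infinity or the discount factor
tends to one. Do the normalized values converge, is their limit the optimal
average cost, and is one policy nearly optimal for all these problems at once?
If the answers are positive, the model is said to have a \emph{uniform value}.

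For finite models the answers are positive without any ergodicity assumption.
This is a theorem of Rosenberg et al.~\cite{RSV}. Keeping the state set finite,
Renault~\cite{Re} allowed arbitrary action sets, Renault and Venel~\cite{RV}
treated general weights of the stages and characterized the value, and Venel and
Ziliotto~\cite{VZ} obtained nonrandomized policies and a pathwise version.
Chatterjee et al.~\cite{CSZ} showed that finite memory suffices in finite
models. The existence proofs use compactness of the set of posterior
distributions in the total variation, a metric in which the values are
equicontinuous. For an infinite state space this compactness holds only under
additional assumptions.

For infinite state spaces the literature has concentrated on the average-cost
optimality equation with a constant gain. It has been solved under coupling,
positivity, or contraction conditions by Borkar and Budhiraja~\cite{BB},
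Stettner~\cite{St}, and Demirci et al.~\cite{DKY}. Weak continuity of the COMDP
alone gives average-cost optimality only for special initial distributions; see
the survey by Kara and Y\"uksel~\cite[Theorem~3.2]{KY}. We are not aware of an
earlier counterpart of the theorem of Rosenberg et al.\ for Borel POMDPs that
avoids both ergodicity and compactness in the total variation.

Theorem~\ref{main} provides such a counterpart. Its Assumption~(S) is a setwise
analogue of tightness of the state distributions. Its Assumption~(I) bounds the
information that the whole history adds to a finite window of recent
observations. Both hold, whatever is observed, if the transition probabilities
satisfy Doeblin's condition, or if they are setwise continuous and the state
space is compact. They also hold in some models with no noise at all. The value
may depend on the initial distribution. Example~\ref{ex1} shows that the
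continuity conditions of \cite{FKZ14,FKZ16}, even together with
Assumption~(S), do not imply convergence of the values. In that example the
information grows at an arbitrarily slow rate.

As in \cite{RV,VZ}, the proof passes to a limit of occupation measures, shows
that the limit is invariant, and steers the process towards it. The last two
steps need different arguments here. Invariance usually comes from continuity of
Bayes's formula, which is not available. We measure the information that is lost
in the passage to the limit. This loss is the same before and after a
transition, and the chain rule for likelihood ratios then forces Bayes's formula
to hold in the limit. To reach the limit, we use an initial randomization, which
turns setwise convergence into convergence in the total variation. Mazur's
theorem plays here the same role as in the mean ergodic theorem of Yosida and
Kakutani~\cite{YK}. Relative entropy was used to compare two filters by Clark et
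al.~\cite{COC}, and domination was used in place of continuity, for completely
observable models, by Yu~\cite{Yu}.

Section~\ref{S2} collects facts on convergence of measures and likelihood
ratios. Section~\ref{S3} describes the model and states the main theorem, which
is proved in Section~\ref{S4}. Section~\ref{S5} characterizes the value.
Section~\ref{S6} gives sufficient conditions in terms of the transition
probabilities, an application to Markov Decision Models with Incomplete
Information (MDMIIs), and counterexamples.

\section{Setwise Convergence and Likelihood Ratios}\label{S2}

A Borel space is a Borel subset of a Polish space. For a Borel space $\S$, let
$\B(\S)$ be its Borel $\sigma$-field and $\P(\S)$ be the set of probability
measures on it with the topology of weak convergence. We write $\|\cdot\|$ for
the total variation norm and $\nu\otimes L$ for the measure
$\nu(ds_1)L(ds_2|s_1)$. By Doob's theorem (Dellacherie and
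Meyer~\cite[Theorem~V.58]{DM}), densities of measures that depend measurably on a
parameter have jointly measurable versions. We always use such versions.

The \emph{excess} of a finite measure $\nu$ over a finite measure $\mu$ is
\[
\ex(\nu,\mu):=(\nu-\mu)^+(\S)=\sup_{B\in\B(\S)}\{\nu(B)-\mu(B)\}.
\]
It is convex in $\nu$, and it does not increase when both measures are replaced
with their images under a Borel map. If $\S$ is compact, it equals the supremum
of $\int g\,d(\nu-\mu)$ over a fixed countable family of continuous functions
$g:\S\to[0,1]$; cf.\ Feinberg et al.~\cite[Theorem~2.5]{FKZ14}. A sequence
$\{\nu_k\}\subset\P(\S)$ is called \emph{asymptotically dominated} if for each
$\eps>0$ there is a finite measure $\mu$ with
$\limsup_k\ex(\nu_k,\mu)\le\eps$.

The lemmas of this section are elementary. The first one belongs to the theory
of the ws-topology; see Sch\"al~\cite{Sc} and Balder~\cite{Ba}.

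\begin{lemma}\label{l:ws}
Let $\S_1$ and $\S_2$ be compact metric spaces, $\nu_k\to\nu$ weakly in
$\P(\S_1\times\S_2)$, and the marginals of $\nu_k$ on $\S_1$ be asymptotically
dominated. Then:

(i) $\int f\,d\nu_k\to\int f\,d\nu$ for each bounded Borel function
$f(s_1,s_2)$ that is continuous in $s_2$;

(ii) if $\kappa$ is a Borel map of $\S_2$ into a finite set, and the boundaries
of its level sets are null for the second marginal of $\nu$, then the laws of
$(s_1,\kappa(s_2))$ converge setwise.
\end{lemma}

\begin{proof}
(i) First let $f=f_1(s_1)f_2(s_2)$, where $|f_1|\le1$ and $f_2$ is continuous.
Given $\eps>0$, take $\mu$ from the definition of asymptotic domination. Choose
a continuous $g$ with $|g|\le1$ such that the integrals of $|f_1-g|$ with
respect to $\mu$ and $\nu$ are at most $\eps$. Then
$\limsup_k\int|f_1-g|\,d\nu_k\le3\eps$, and the claim follows from weak
convergence applied to $gf_2$. In general, $s_1\mapsto f(s_1,\cdot)$ is a Borel
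map into the separable space $C(\S_2)$. Hence it is a bounded pointwise limit of
simple maps $f^n$. The first case applies to $f^n$ and to the errors
$d_n(s_1)=\sup_{s_2}|f-f^n|$, and $\int d_n\,d\nu\to0$.

(ii) By (i), $\nu_k(B\times\cdot)\to\nu(B\times\cdot)$ weakly for each
$B\in\B(\S_1)$. The level sets of $\kappa$ are continuity sets of the limit.
\end{proof}

\begin{lemma}\label{l:mazur}
If probability measures $\nu_k$ converge setwise to $\nu$, then for each
$\eps>0$ there is a finite convex combination $\bar\nu=\sum_kw_k\nu_k$ with
$\|\bar\nu-\nu\|\le\eps$.
\end{lemma}

\begin{proof}
The densities with respect to $\sigma=\nu+\sum_k2^{-k}\nu_k$ converge weakly in
$L^1(\sigma)$. By Mazur's theorem, the weak closure and the norm closure of a
convex set coincide.
\end{proof}

\begin{lemma}\label{l:ext}
Let $\X$ and $\S$ be Borel spaces, $\A$ be a compact metric space, and
$L(ds|x,a)$ be a stochastic kernel that is continuous in $a$ in the total
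variation for each $x$. There is a stochastic kernel $\bar L(ds|x)$ with the
following property. For each finite measure $\mu_0$ on $\X$ and each $\eta>0$
there is $M<\infty$ such that
\[
\ex(\nu\otimes L^\phi,\,M\mu\otimes\bar L)\le\ex(\nu,\mu)+\eta .
\]
Here $\nu$ and $\mu$ are any finite measures on a product $\S'\times\X$ of Borel
spaces such that $\mu$ has the marginal $\mu_0$, $\phi(da|s',x)$ is any
stochastic kernel, and $L^\phi(\cdot|s',x)=\int L(\cdot|x,a)\phi(da|s',x)$.
\end{lemma}

\begin{proof}
Let $\bar L(\cdot|x)=\sum_{i\ge1}2^{-i}L(\cdot|x,a^i)$, where $\{a^i\}$ is dense
in $\A$. By continuity, $L(\cdot|x,a)\ll\bar L(\cdot|x)$ for all $a$. By Dini's
theorem, the Borel functions
$\rho_M(x)=\max_a\ex(L(\cdot|x,a),M\bar L(\cdot|x))$ decrease to $0$ as
$M\to\infty$. The decomposition $\nu=\nu\wedge\mu+(\nu-\mu)^+$ and convexity of
the excess bound the left-hand side by $\ex(\nu,\mu)+\int\rho_M\,d\mu_0$.
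\end{proof}

For $\nu,\mu\in\P(\S)$ let $g=d\nu/d(\nu+\mu)$, and define the
\emph{log-likelihood ratio}
\[
\ell(\nu,\mu;s):=\log\frac{g(s)}{1-g(s)}\in[-\infty,\infty].
\]
We fix a version that is Borel in $(\nu,\mu,s)$. Absolute continuity is not
assumed.

\begin{lemma}\label{l:lr}
Let $\nu,\mu,\rho\in\P(\S)$ and $\ell=\ell(\nu,\mu;\cdot)$. Then:

(i) $\int e^{-\ell}d\nu\le1$, and hence $\nu\{\ell<-C\}\le e^{-C}$;

(ii) $\nu\{\ell>\log(2M)\}\le2\ex(\nu,M\mu)$ for $M>0$;

(iii) $\|\nu-\mu\|=2\int(1-e^{-\ell})^+d\nu$, and
$(1-e^{-\eta})\,\nu\{|\ell|>\eta\}\le\|\nu-\mu\|$ for $\eta>0$;

(iv) $\ell=\ell(\nu,\rho;\cdot)+\ell(\rho,\mu;\cdot)$ $\nu$-a.s.\ on the set
$\{\ell(\rho,\mu;\cdot)>-\infty\}$;

(v) if $\nu=\nu_1\otimes\nu_2$ and $\mu=\mu_1\otimes\mu_2$ for stochastic
kernels $\nu_2$ and $\mu_2$, then $\nu$-a.s.
\[
\ell(\nu,\mu;s_1,s_2)=\ell(\nu_1,\mu_1;s_1)
+\ell(\nu_2(\cdot|s_1),\mu_2(\cdot|s_1);s_2).
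\]
\end{lemma}

\begin{proof}
Statements (i)--(iii) follow by comparing the densities $g$ and $1-g$. For (iv),
use densities with respect to $\nu+\mu+\rho$. The density of $\nu$ is positive
$\nu$-a.s. The identity is clear where the density of $\rho$ is positive. Where
the densities of both $\rho$ and $\mu$ vanish, both sides equal $+\infty$. The
remaining case is excluded. For (v), take densities with respect to
$(\nu_1+\mu_1)\otimes(\nu_2+\mu_2)$. They are products of the densities of the
factors, and all three terms exceed $-\infty$ $\nu$-a.s.
\end{proof}

The proof of the next lemma is the truncation argument used for coboundaries in
ergodic theory.

\begin{lemma}\label{l:cob}
Let $U$ and $U'$ be finite random variables with the same distribution. Let
$U=U'+T+Z$, where $\E e^{-T}\le1$ and $\E e^{-Z}\le1$. Then $Z=0$ a.s.
\end{lemma}

\begin{proof}
The negative parts of $T$ and $Z$ are integrable. Let $\psi_n$ be the projection
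of $\R$ onto $[-n,n]$. The variables $\psi_n(U)-\psi_n(U')$ have zero means, are
bounded below by $-(T+Z)^-$, and converge to $T+Z$. By Fatou's lemma,
$\E(T+Z)\le0$. Therefore
\[
\E(T+e^{-T}-1)+\E(Z+e^{-Z}-1)\le0 .
\]
The function $s+e^{-s}-1$ is nonnegative and vanishes only at $s=0$.
\end{proof}

\section{Partially Observable Markov Decision Processes with Long-Run
Criteria}\label{S3}

Consider a POMDP $(\X,\Y,\A,P,Q,c)$. The state space $\X$ and the observation
space $\Y$ are Borel spaces, and the action set $\A$ is a compact metric space.
The cost function $c(x,a)$ is Borel and bounded. Without loss of generality,
$|c|\le1$. The initial state $x_0$ has a distribution $p$. Given the past, the
pair $(x_{t+1},y_{t+1})$ has the distribution $K(\cdot|x_t,a_t)$, where
\[
K(dx',dy|x,a):=P(dx'|x,a)Q(dy|a,x').
\]
There is no observation at $t=0$. An initial observation can be produced by an
additional first step.

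A \emph{history} is $h_t=(\xi,y_1,\ldots,y_t)$, where $\xi$ is uniform on
$[0,1]$ and independent of $x_0$. A \emph{policy} $\pi$ is a sequence of Borel
maps $a_t=\pi_t(h_t)$. It is \emph{nonrandomized} if these maps do not depend on
$\xi$. This description is equivalent to the description of policies by
stochastic kernels; Aumann~\cite{Au}. We write $P^\pi_p$ and $\E^\pi_p$ for the
corresponding probability and expectation.

For $z\in\P(\X)$ let $R(\cdot|z,a)=\int K(\cdot|x,a)z(dx)$, and let
$R'(\cdot|z,a)$ be its marginal on $\Y$. Fix a stochastic kernel $H$ such that
\begin{equation}\label{bayes}
R(dx',dy|z,a)=R'(dy|z,a)H(dx'|z,a,y);
\end{equation}
Bertsekas and Shreve~\cite[Proposition~7.27]{BS}. The posterior distributions
$z_t=P^\pi_p(x_t\in\cdot\,|h_t)$ are given by $z_0=p$ and Bayes's formula
$z_{t+1}=H(z_t,a_t,y_{t+1})$. The COMDP has the cost
$\bar c(z,a)=\int c(x,a)z(dx)$. Its transition probability $q(\cdot|z,a)$ is the
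law of $H(z,a,y)$ when $y$ has the distribution $R'(\cdot|z,a)$.

A probability measure $\lambda(dz,da)=\lambda_0(dz)\phi(da|z)$ on
$\P(\X)\times\A$ is called \emph{invariant} if
$\int q(\cdot|z,a)\lambda(dz,da)=\lambda_0$. In this case consider the Markov
chain $(x_s,\tilde z_s)$ defined by
\begin{equation}\label{chain}
a_s\sim\phi(\cdot|\tilde z_s),\qquad (x_{s+1},y_{s+1})\sim K(\cdot|x_s,a_s),
\qquad \tilde z_{s+1}=H(\tilde z_s,a_s,y_{s+1}).
\end{equation}
By \eqref{bayes}, the distribution $\lambda_0(dz)z(dx)$ is stationary for this
chain. Let $P_\lambda$ be the law of the resulting stationary sequence
$(x_s,a_s)_{s\ge0}$. Its mean one-step cost is $\int\bar c\,d\lambda$.

Following Renault and Venel~\cite{RV}, we call a probability distribution
$\theta$ on $\{0,1,\ldots\}$ an \emph{evaluation}. Set $\theta_t=0$ for $t<0$
and
\[
\delta(\theta):=\sum_{t\ge0}|\theta_t-\theta_{t-1}|,\qquad
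J^\pi_\theta(p):=\E^\pi_p\sum_{t\ge0}\theta_tc(x_t,a_t),\qquad
J_\theta(p):=\inf_\pi J^\pi_\theta(p).
\]
Let $V_n(p)$ be the optimal expected total cost over $n$ steps and $V_\alpha(p)$
be the optimal expected total cost with a discount factor $\alpha\in(0,1)$. Then
$V_n/n$ and $(1-\alpha)V_\alpha$ are the values $J_\theta$ for evaluations with
$\delta(\theta)=2/n$ and $\delta(\theta)=2(1-\alpha)$ respectively.

Let $o^r_t=(y_{t-r+1},\ldots,y_t)$ be the window of the last $r$ observations,
where $y_t$ equals a fixed point of $\Y$ for $t\le0$. We use three assumptions.
The last two refer to a given initial distribution $p$.

\medskip\noindent\textbf{Assumption (C)}. For each $x\in\X$ the function
$c(x,a)$ is continuous in $a$, and the measures $P(\cdot|x,a)$ and
$Q(\cdot|a,x)$ are continuous in $a$ in the total variation.

\medskip\noindent\textbf{Assumption (S)}. For each $\eps>0$ there is a finite
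measure $\mu$ on $\X$ such that
\[
\limsup_{t\to\infty}\,\sup_\pi\,\ex\big(P^\pi_p(x_t\in\cdot),\mu\big)\le\eps .
\]

\noindent\textbf{Assumption (I)}. For each $\eps>0$ there are an integer $r$, a
number $M$, and a stochastic kernel $m$ on $\X$ given $\Y^r$ such that
\[
\limsup_{t\to\infty}\,\sup_\pi\,\E^\pi_p\ex\big(z_t,Mm(\cdot|o^r_t)\big)\le\eps .
\]

Assumption~(C) always holds if $\A$ is finite. It implies that $K(\cdot|x,a)$
and $R(\cdot|z,a)$ are continuous in $a$ in the total variation. With $M=1$,
Assumption~(I) would say that the filter forgets the remote past. Since $M$ is
arbitrary, it allows the filter to remember a bounded amount of information
forever. In particular, it holds if, for some $r$ and $m$,
\begin{equation}\label{entropy}
\sup_{t\ge1}\,\sup_\pi\,\E^\pi_p\,{\rm KL}\big(z_t\,\|\,m(\cdot|o^r_t)\big)<\infty,
\end{equation}
where ${\rm KL}$ is the relative entropy. Indeed,
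$\ex(z,Mm)\le({\rm KL}(z\|m)+1)/\log M$ for $M>1$. Conditions on $P$ alone that
imply both (S) and (I) are given in Section~\ref{S6}.

\begin{theorem}\label{main}
Let Assumption {\rm(C)} hold, and let Assumptions {\rm(S)} and {\rm(I)} hold for
an initial distribution $p$. Then there is a number $v(p)$ with the following
properties.

(i) $J_\theta(p)\to v(p)$ as $\delta(\theta)\to0$. In particular,
\[
\lim_{n\to\infty}V_n(p)/n=\lim_{\alpha\uparrow1}(1-\alpha)V_\alpha(p)=v(p).
\]

(ii) For each $\eps>0$ there is a nonrandomized policy $\pi$ such that
\begin{equation}\label{pathwise}
\E^\pi_p\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}c(x_t,a_t)\le v(p)+\eps .
\end{equation}
This policy is $2\eps$-optimal for the normalized $n$-step costs for all large
$n$ and for the normalized discounted costs for all $\alpha$ close to $1$. The
number $v(p)$ is the infimum over all policies of the left-hand side of
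\eqref{pathwise} and also of the average cost
$\limsup_n\frac1n\E^\pi_p\sum_{t<n}c(x_t,a_t)$.

(iii) There is an invariant measure $\lambda$ with $\int\bar c\,d\lambda=v(p)$
such that, for each $\eps>0$, some policy $\pi$ and some finite random time
$\tau=\tau(\xi)$ satisfy
\begin{equation}\label{reach}
\big\|\Law\big((x_{\tau+s},a_{\tau+s})_{s\ge0}\big)-P_\lambda\big\|\le\eps .
\end{equation}
For this policy $J^\pi_\theta(p)\le J_\theta(p)+2\eps$ whenever $\delta(\theta)$
is sufficiently small.
\end{theorem}

\begin{remark}{\rm
The theorem cannot hold with $\eps=0$, even for finite models. Suppose that a
hidden fair bit is observed repeatedly through a noisy binary symmetric channel
and may be guessed once. Let the cost be $0$ after a correct guess and $1$
otherwise. Then $v(p)=0$, but each policy has a positive average cost. A
sufficient condition for the existence of an optimal policy is given in
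Corollary~\ref{c:opt}.}
\end{remark}

\section{Limits of Occupation Measures and Bayes's Formula}\label{S4}

We deduce Theorem~\ref{main} from the following result. It says that any
long-run behavior, which can be approached by a sequence of policies, can be
sustained forever by one policy up to an arbitrarily small error.

\begin{theorem}\label{t:occ}
Let the assumptions of Theorem~\ref{main} hold. Let $\pi^k$ be policies and
$\theta^k$ be evaluations with $\delta(\theta^k)\to0$. Then there are a
subsequence and an invariant measure $\lambda$ such that:

(i) $J^{\pi^k}_{\theta^k}(p)\to\int\bar c\,d\lambda$ along this subsequence for
each bounded Borel cost function $c$ that is continuous in $a$;

(ii) for each $\eps>0$ inequality \eqref{reach} holds for some policy and some
finite random time $\tau=\tau(\xi)$.
\end{theorem}

The proof is given after three lemmas. The assumptions do not involve the
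topologies of $\X$ and $\Y$, and each Borel space is Borel isomorphic to a
compact metric space. So in this section we assume that $\X$ and $\Y$ are
compact.

Draw a time $t$ from $\theta^k$, independently of the process governed by
$\pi^k$, and let $o_t=(\ldots,y_{t-1},y_t)$. Denote by $\bP_k$ the law of
\[
(x,o,z,a,y',x',z'):=(x_t,o_t,z_t,a_t,y_{t+1},x_{t+1},z_{t+1}).
\]
This vector takes values in a compact metrizable space $\Omega$. Passing to a
subsequence, we assume that $\bP_k$ converges weakly to a probability measure
$\bP$. The expectations are denoted by $\bE_k$ and $\bE$. We write $o'$ for the
sequence $o$ extended by $y'$, and $o^j$ for the last $j$ terms of $o$. By the
definition of $\delta$,
\begin{equation}\label{shift}
\|\Law_{\bP_k}(x,o,z)-\Law_{\bP_k}(x',o',z')\|\le\delta(\theta^k).
\end{equation}

Fix $j$ and $\eps>0$. Assumption~(S) and $j+1$ applications of
Lemma~\ref{l:ext} with $L=K$ give a finite measure over which the law of
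$(x_{t-j},y_{t-j+1},x_{t-j+1},\ldots,y_{t+1},x_{t+1})$ has excess at most $\eps$
for all policies and all large $t$. Since $\sup_t\theta^k_t\le\delta(\theta^k)$,
the weight of each finite set of times tends to $0$. Thus the $\bP_k$-laws of
$(x,o^j,y',x')$ are asymptotically dominated. Therefore Lemma~\ref{l:ws} applies
with
\begin{equation}\label{s12}
s_1=(x,o^j,y',x'),\qquad s_2=(z,a,z').
\end{equation}

\begin{lemma}\label{l:lim}
Under $\bP$:

(a) the conditional law of $x$ given $(o,z,a)$ is $z$;

(b) the conditional law of $(x',y')$ given $(x,o,z,a)$ is $K(\cdot|x,a)$;

(c) the conditional law of $x'$ given $(o,z,a,y',z')$ is $z'$;

(d) $(x,o,z)$ and $(x',o',z')$ have the same law;

(e) $\bE\ex(z,Mm(\cdot|o^r))\le\eps$ for $\eps,r,M,m$ from Assumption {\rm(I)}.
\end{lemma}

\begin{proof}
For continuous functions $f$ and $g$ we have
$\bE_kf(o^j,z,a)[g(x)-\int g\,dz]=0$. The integrand is continuous, so the
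equality holds under $\bP$. This proves (a), and (c) is proved in the same way.
For (b), apply Lemma~\ref{l:ws}(i) to
$f(x,o^j,z,a)[g(x',y')-\int g\,dK(\cdot|x,a)]$. Statement (d) follows from
\eqref{shift}. Finally, $\ex(z,Mm(\cdot|o^r))$ is an increasing limit of bounded
Borel functions of $(o^r,z)$ that are continuous in $z$. By
Lemma~\ref{l:ws}(i), its $\bP$-expectation does not exceed the lower limit of
its $\bP_k$-expectations. This proves (e).
\end{proof}

Properties (a)--(c) do not imply that $z'=H(z,a,y')$. Oscillations of the
posterior distributions disappear in the weak limit, but the next observation
may turn them into useful information. In that case $z'$ contains more
information than $H(z,a,y')$. Lemma~\ref{l:bayes} excludes this possibility.

Choose successively finer finite Borel partitions of $\P(\X)$ and of $\A$,
indexed by $j=1,2,\ldots$. The cells of the $j$th partitions have diameters less
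than $1/j$, and their boundaries are null for the $\bP$-laws of $z$ and $a$
respectively. Let $\kappa_j(z)$ be the cell containing $z$, and let $\hat a_j$
be a fixed point of the cell containing $a$. Set
\[
\chi_j:=(o^j,\kappa_j(z)),\qquad \chi'_j:=((o')^j,\kappa_j(z')).
\]
By \eqref{s12}, Lemma~\ref{l:lim}(d), and Lemma~\ref{l:ws}(ii),
\begin{equation}\label{setwise}
\Law_{\bP_k}(x,\chi_j,\hat a_j,y',x',\chi'_j)\to
\Law_{\bP}(x,\chi_j,\hat a_j,y',x',\chi'_j)\quad\mbox{setwise as }k\to\infty .
\end{equation}
Fix a Borel kernel $G_j$ such that $G_j(\cdot|\chi_j)$ is the conditional law of
$x$ given $\chi_j$ under $\bP$. Define the following functions on $\Omega$:
\[
b_j:=G_j(\cdot|\chi_j),\qquad b'_j:=G_j(\cdot|\chi'_j),\qquad
\beta_j:=H(b_j,\hat a_j,y').
\]
They do not depend on $k$. By Lemma~\ref{l:lim}(a), $b_j=\bE[z|\chi_j]$.

\begin{lemma}\label{l:mart}
$\eps_j:=\bE\|z-b_j\|=\bE\|z'-b'_j\|\to0$ as $j\to\infty$.
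\end{lemma}

\begin{proof}
The equality follows from Lemma~\ref{l:lim}(d). Take $\eps,r,M,m$ from
Assumption~(I). Let $z^\circ=z\wedge Mm(\cdot|o^r)$, and let
$f(o,z,u)\in[0,M]$, $u\in\X$, be the density of $z^\circ$ with respect to
$m(\cdot|o^r)$. Endow $\Omega\times\X$ with the probability measure
$\bP(d\omega)m(du|o^r)$, and let $f_j$ be the conditional expectation of $f$
given $(\chi_j,u)$. The $\sigma$-fields $\sigma(\chi_j)$ increase and generate
$\sigma(o,z)$. By the martingale convergence theorem, $f_j\to f$ in $L^1$. For
$j\ge r$ the measure $m(\cdot|o^r)$ is a function of $\chi_j$, so $f_j$ is the
density of $\bE[z^\circ|\chi_j]$. Hence
$\bE\|z^\circ-\bE[z^\circ|\chi_j]\|\to0$. By Lemma~\ref{l:lim}(e),
$\bE\|z-z^\circ\|\le\eps$. Thus $\limsup_j\eps_j\le2\eps$.
\end{proof}

\begin{lemma}\label{l:bayes}
$z'=H(z,a,y')$ $\bP$-a.s.
\end{lemma}

\begin{proof}
\emph{Step 1: a balance of information.} Fix $j$, and define on $\Omega$
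\begin{gather*}
U=\ell(z,b_j;x),\qquad U'=\ell(z',b'_j;x'),\qquad Z=\ell(b'_j,\beta_j;x'),\\
D=\ell\big(K(\cdot|x,a),K(\cdot|x,\hat a_j);x',y'\big).
\end{gather*}
Under $\bP_k$, given $(o,z,a)$, the triple $(x,x',y')$ has the law
$z\otimes K(\cdot|\cdot,a)$, and $z'=H(z,a,y')$. We compare this law with
$b_j\otimes K(\cdot|\cdot,\hat a_j)$ by using Lemma~\ref{l:lr}(v) in two ways.
Disintegration in the order $x$, $(x',y')$ shows that the log-likelihood ratio
equals $U+D$. By \eqref{bayes}, disintegration in the order $y'$, $x'$, $x$
shows that it equals
\[
T_1+\ell(z',\beta_j;x')+T_2 .
\]
Here $T_1$ is the log-likelihood ratio of the two laws of $y'$, and $T_2$ is
that of the two conditional laws of $x$ given $(y',x')$. For these conditional
laws we take versions that are Borel in all parameters. Let $T=T_1+T_2$. (On the
$\bP_k$-null set where this sum is undefined, let $T=0$.) Apply
Lemma~\ref{l:lr}(i), first conditionally on $(o,z,a,y',x')$ and then
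conditionally on $(o,z,a)$. Also apply Lemma~\ref{l:lr}(iv) to the measures
$z'$, $b'_j$, and $\beta_j$. We obtain
\begin{equation}\label{balance}
\bE_ke^{-T}\le1,\qquad U+D=U'+T+Z\quad\bP_k\mbox{-a.s. on }\{Z>-\infty\}.
\end{equation}

\emph{Step 2: passage to the limit.} Let $\Pi_j$ be a weak limit point, as
$k\to\infty$, of the $\bP_k$-laws of $(U,U',T,Z,D)$ on the compact space
$[-\infty,\infty]^5$. Choose a subsequence of indices $j$ along which $\Pi_j$
converges weakly to some $\Pi$. We verify the conditions of Lemma~\ref{l:cob}
under $\Pi$. Upper bounds on probabilities of open sets, and on integrals of
nonnegative lower semi-continuous functions, are preserved in both weak limits.

The variables $U$ and $U'$ are the same Borel function of $(x,o,z)$ and of
$(x',o',z')$. By \eqref{shift}, they have the same law under $\Pi$.

To see that $U$ is finite, take $\eps,r,M,m$ from Assumption~(I), let $j\ge r$
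and $C>0$, and write $m$ for $m(\cdot|o^r)$. By Lemma~\ref{l:lr}(iv),
$\ell(z,m;x)=U+\ell(b_j,m;x)$ $\bP_k$-a.s.\ on the set where the last term
exceeds $-\infty$. Therefore, by Lemma~\ref{l:lr}(ii),
\[
\bP_k\{U>\log(2M)+C\}\le2\,\bE_k\ex(z,Mm)+\bP_k\{\ell(b_j,m;x)<-C\}.
\]
The last event is determined by $(x,\chi_j)$. By \eqref{setwise}, its
probability converges to its $\bP$-probability. The latter is at most $e^{-C}$,
because under $\bP$ the conditional law of $x$ given $\chi_j$ is $b_j$. Hence
$\Pi\{U=\infty\}\le2\eps+e^{-C}$. In addition, $\bP_k\{U<-C\}\le e^{-C}$. Since
$\eps$ and $C$ are arbitrary, $U$ is finite $\Pi$-a.s.

Let $d_j(x)$ be the supremum of $\|K(\cdot|x,a^1)-K(\cdot|x,a^2)\|$ over the
pairs of actions at a distance less than $1/j$. These Borel functions decrease
to $0$. By Lemma~\ref{l:lr}(iii) and \eqref{setwise},
$(1-e^{-\eta})\Pi_j\{|D|>\eta\}\le\bE d_j(x)$ for each $\eta>0$. Hence $D=0$
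$\Pi$-a.s.

The variable $Z$ is a Borel function of $(\chi_j,\hat a_j,y',x',\chi'_j)$. By
\eqref{setwise}, its law under $\Pi_j$ is its law under $\bP$. Let $\zeta_j$ be
the law that $Z$ would have under $\bP$ if, given $(o,z,a,y',z')$, the state
$x'$ were drawn from $b'_j$. By Lemmas~\ref{l:lim}(c) and \ref{l:mart}, these
two laws differ by at most $\eps_j$ in the total variation. So, along the chosen
subsequence, $\zeta_j$ converges weakly to the law of $Z$ under $\Pi$. By
Lemma~\ref{l:lr}(i,\,iii),
\begin{equation}\label{zeta}
\int e^{-s}\zeta_j(ds)\le1,\qquad
\bE\|b'_j-\beta_j\|=2\int(1-e^{-s})^+\zeta_j(ds).
\end{equation}
It follows that $\int e^{-Z}d\Pi\le1$. By \eqref{balance},
$\int e^{-T}d\Pi\le1$.

Finally, consider the set on which $U,U',D$ are finite, $T>-\infty$,
$Z>-\infty$, and $U+D\ne U'+T+Z$. It is open in $[-\infty,\infty]^5$, and by
\eqref{balance} it is null for all $j$ and $k$. Hence it is $\Pi$-null, and
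$U=U'+T+Z$ $\Pi$-a.s.

\emph{Step 3: conclusion.} By Lemma~\ref{l:cob}, $Z=0$ $\Pi$-a.s. Formula
\eqref{zeta} and Lemma~\ref{l:mart} imply that $\bE\|z'-\beta_j\|\to0$ along the
chosen subsequence. Each $\beta_j$ is a function of $(o,z,a,y')$, so $z'$ is
$\bP$-a.s.\ equal to a function of $(o,z,a,y')$. By Lemma~\ref{l:lim}(c), $z'$
is then the conditional law of $x'$ given $(o,z,a,y')$. By
Lemma~\ref{l:lim}(a,\,b) and \eqref{bayes}, this conditional law is $H(z,a,y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:occ}]
Let $\lambda(dz,da)=\lambda_0(dz)\phi(da|z)$ be the law of $(z,a)$ under $\bP$.
By Lemmas~\ref{l:lim}(a,\,b) and \ref{l:bayes}, the conditional law of $z'$
given $(z,a)$ is $q(\cdot|z,a)$. By Lemma~\ref{l:lim}(d), $\lambda$ is
invariant. Lemmas~\ref{l:ws}(i) and \ref{l:lim}(a) give
\[
J^{\pi^k}_{\theta^k}(p)=\bE_kc(x,a)\to\bE c(x,a)=\int\bar c\,d\lambda,
\]
which proves (i).

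To prove (ii), choose $j$ with $\eps_j\le\eps/2$. Let $\nu_k$ and $\nu$ be the
laws of $(x,\chi_j)$ under $\bP_k$ and $\bP$. By \eqref{setwise} and
Lemma~\ref{l:mazur}, there is a convex combination $\bar\nu=\sum_kw_k\nu_k$ with
$\|\bar\nu-\nu\|\le\eps/2$. Consider the following policy, in which all random
draws are generated from independent parts of $\xi$.
\begin{enumerate}
\item Draw $k$ with the probabilities $w_k$, draw $\tau$ from $\theta^k$, and
follow $\pi^k$ before time $\tau$.
\item At time $\tau$ compute $\chi=(o^j_\tau,\kappa_j(z_\tau))$. Draw
$\tilde z_0$ from the conditional $\bP$-law of $z$ given $\chi_j=\chi$.
\item From then on use rule \eqref{chain}: draw $a_{\tau+s}$ from
$\phi(\cdot|\tilde z_s)$ and set
$\tilde z_{s+1}=H(\tilde z_s,a_{\tau+s},y_{\tau+s+1})$.
\end{enumerate}
The pair $(x_\tau,\chi)$ has the law $\bar\nu$. If it had the law $\nu$, then
$(\chi,\tilde z_0,x_\tau)$ would have the law
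\[
\bP(\chi_j\in d\chi,\,z\in d\tilde z)\,G_j(dx|\chi).
\]
The distance between this measure and
$\bP(\chi_j\in d\chi,\,z\in d\tilde z)\,\tilde z(dx)$ equals $\eps_j$. Hence
the law of $(x_\tau,\tilde z_0)$ is within $\eps$ of
$\lambda_0(d\tilde z)\tilde z(dx)$ in the total variation. After time $\tau$ the
process evolves as the Markov chain \eqref{chain}. Since a stochastic kernel
does not increase the distance in the total variation, \eqref{reach} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $v(p):=\lim_{\eta\downarrow0}\inf\{J_\theta(p):\delta(\theta)\le\eta\}$.
Choose $\theta^k$ and $\pi^k$ with $\delta(\theta^k)\to0$ and
$J^{\pi^k}_{\theta^k}(p)\to v(p)$. Theorem~\ref{t:occ} provides an invariant
measure $\lambda$ with $\int\bar c\,d\lambda=v(p)$ and, for each $\eps>0$, a
policy $\pi$ and a time $\tau$ satisfying \eqref{reach}. Write
$c_t=c(x_t,a_t)$. Then $\E^\pi_pc_{\tau+s}\le v(p)+\eps$ for all $s$. For each
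evaluation $\theta$,
\[
\Big|\sum_t\theta_tc_t-\sum_s\theta_sc_{\tau+s}\Big|
\le\sum_t|\theta_t-\theta_{t-\tau}|\le\min\{2,\tau\delta(\theta)\}.
\]
By dominated convergence,
$\limsup_{\delta(\theta)\to0}J^\pi_\theta(p)\le v(p)+\eps$. Together with the
definition of $v(p)$, this proves (i) and (iii).

The variable $\limsup_n\frac1n\sum_{t<n}c_t$ does not change under time shifts.
By Birkhoff's theorem, its expectation under $P_\lambda$ is $v(p)$. Therefore
\eqref{reach} implies \eqref{pathwise}. The left-hand side of \eqref{pathwise}
is an average over $\xi$, so fixing a suitable value of $\xi$ gives a
nonrandomized policy satisfying \eqref{pathwise}. By Fatou's lemma, the average
cost of any policy does not exceed the left-hand side of \eqref{pathwise}. By
(i), it is not less than $v(p)$. The upper limit of the Abel means of a bounded
sequence does not exceed the upper limit of its Ces\`aro means. These facts and
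(i) give the remaining statements of (ii).
\end{proof}

\section{Optimality Equation and Optimal Policies}\label{S5}

In this section Assumption~(C) holds, and Assumptions (S) and (I) hold for every
initial distribution. Thus $v$ is defined on $\P(\X)$.

Let $\mathcal U$ be the class of Borel functions on $\P(\X)$ of the form
$u(z)=\inf_{f\in\mathcal F}\int f\,dz$, where $\mathcal F$ is a nonempty family
of Borel functions bounded in absolute value by a constant $C_u$. For a
probability measure $\nu$ on a product $\X\times\S$, let $u[\nu]$ be the
expected value of $u$ at the conditional law of $x$ given $s$. Then
\begin{equation}\label{lip}
|u[\nu]-u[\nu']|\le C_u\|\nu-\nu'\|.
\end{equation}
Indeed, the formula for $u$ extends it to a positively homogeneous
$C_u$-Lipschitz function on finite measures. Write $\nu=\nu_s(dx)\sigma(ds)$ and
$\nu'=\nu'_s(dx)\sigma(ds)$ with a common measure $\sigma$. Then
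$u[\nu]=\int u(\nu_s)\sigma(ds)$ and
$\|\nu-\nu'\|=\int\|\nu_s-\nu'_s\|\sigma(ds)$.

The following characterization is modeled on the one given by Renault and
Venel~\cite{RV} in the compact case.

\begin{theorem}\label{t:char}
The function $v$ belongs to $\mathcal U$ and satisfies the equation
\begin{equation}\label{oe}
v(z)=\min_{a\in\A}\int v(z')q(dz'|z,a),\qquad z\in\P(\X).
\end{equation}
It is the greatest function $u\in\mathcal U$ with the following two properties:

(a) $u(z)\le\int u(z')q(dz'|z,a)$ for all $z\in\P(\X)$ and $a\in\A$;

(b) $\int u(z)\lambda(dz,da)\le\int\bar c\,d\lambda$ for each invariant measure
$\lambda$.
\end{theorem}

\begin{proof}
The finite-horizon values satisfy $V_0=0$ and
\begin{equation}\label{dp}
V_{n+1}(z)=\inf_{a\in\A}\Big\{\bar c(z,a)+\int V_n(z')q(dz'|z,a)\Big\};
\end{equation}
Bertsekas and Shreve~\cite[Chapter~10]{BS}. The function $V_n/n$ is an infimum
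of integrals of functions bounded by $1$. If $V_n$ is Borel, then the integral
in \eqref{dp} is Borel in $z$ and equals $V_n[R(\cdot|z,a)]$. By \eqref{lip}, it
is continuous in $a$. By induction, all $V_n$ are Borel, and so is $v$.
Theorem~\ref{main}(ii) represents $v(p)$ as the infimum of the left-hand sides
of \eqref{pathwise}. Hence $v\in\mathcal U$.

By \eqref{lip}, the functions $a\mapsto n^{-1}V_n[R(\cdot|z,a)]$ are
equicontinuous, so they converge uniformly on $\A$. Dividing \eqref{dp} by $n$
gives \eqref{oe} and property (a) for $v$. If $\lambda$ is invariant, then
\eqref{dp} gives
$\int V_{n+1}\,d\lambda\le\int\bar c\,d\lambda+\int V_n\,d\lambda$. Hence $v$
has property (b).

Let $u\in\mathcal U$ satisfy (a) and (b), and fix $p$ and $\eps>0$. Consider the
measure $\lambda$ from the proof of Theorem~\ref{main} and the policy from the
proof of Theorem~\ref{t:occ}(ii). By (a), $u(z_t)$ is a bounded submartingale.
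The statistic $\chi$ is a function of $h_\tau$, and $u$ is an infimum of
integrals, so $\E^\pi_pu(z_\tau)\le u[\bar\nu]$. Since $u[\nu]=\bE u(b_j)$,
inequality \eqref{lip} and property (b) yield
\[
u(p)\le\E^\pi_pu(z_\tau)\le\bE u(b_j)+C_u\eps/2\le\bE u(z)+C_u\eps
\le v(p)+C_u\eps .\qedhere
\]
\end{proof}

The next statement uses restarts of finite-horizon policies, as Yu and
Bertsekas~\cite{YB} did for finite models.

\begin{corollary}\label{c:opt}
If $v$ is constant on $\P(\X)$, then for each initial distribution there is a
nonrandomized average-cost optimal policy.
\end{corollary}

\begin{proof}
Fix $p$. Let $\bar\mu$ be a probability measure with respect to which the
measures from Assumption~(S) for $\eps=1,1/2,1/3,\ldots$ are absolutely
continuous. Choose nonrandomized policies $\pi^n$ whose normalized $n$-step
costs $f_n(x)$, for the initial state $x$, satisfy $\int f_n\,d\bar\mu\to v$.
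Theorem~\ref{main}(i), applied to Dirac measures, gives
$\liminf_nf_n(x)\ge v$ for all $x$. Hence $f_n\to v$ in $L^1(\bar\mu)$.

Split time into consecutive blocks of lengths $1,2,\ldots$. In the $n$th block,
which starts at time $t_n=n(n-1)/2$, apply $\pi^n$ and ignore earlier
observations. The expected cost per step in this block is
$\E^\pi_pf_n(x_{t_n})$. By Assumption~(S), it converges to $v$. Since
$n/t_n\to0$, the average cost equals $v$.
\end{proof}

\section{Sufficient Conditions and Markov Decision Models with Incomplete
Information}\label{S6}

The following assumption says that the transitions usually have a component that
is dominated by a fixed measure. It allows several closed classes and
periodicity, and it imposes no regularity or nondegeneracy condition on the
observations.

\medskip\noindent\textbf{Assumption (N)}. There is $\mu\in\P(\X)$ such that the
function $\gamma(x):=\min_{a\in\A}(P(\cdot|x,a)\wedge\mu)(\X)$ satisfies
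\[
\lim_{d\downarrow0}\,\limsup_{t\to\infty}\,\sup_\pi P^\pi_p\{\gamma(x_t)<d\}=0 .
\]

\begin{theorem}\label{t:N}
Assumptions {\rm(C)} and {\rm(N)} imply Assumptions {\rm(S)} and {\rm(I)}.
\end{theorem}

\begin{proof}
Enlarge the probability space by marking some steps. Given the whole trajectory,
the steps are marked independently. Step $s$ is marked with probability equal to
the density at $x_s$ of $P(\cdot|x_{s-1},a_{s-1})\wedge\mu$ with respect to
$P(\cdot|x_{s-1},a_{s-1})$. Given everything that happened before step $s$, this
step is marked with probability at least $\gamma(x_{s-1})$.

Fix $\eps>0$. Choose $d\in(0,1)$ such that $P^\pi_p\{\gamma(x_t)<d\}\le\eps$ for
all $\pi$ and all large $t$. Choose $r$ with $(1-d)^{r/2}\le\eps$, and let
$\eta=\eps/r$. Let $t$ be large. By Markov's inequality, with probability at
least $1-2\eps$, at least half of the states $x_{t-r},\ldots,x_{t-1}$ satisfy
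$\gamma\ge d$. By successive conditioning, the probability that this happens and
none of the steps $t-r+1,\ldots,t$ is marked is at most $(1-d)^{r/2}$. Hence
\begin{equation}\label{mark}
P^\pi_p\{\mbox{none of the steps }t-r+1,\ldots,t\mbox{ is marked}\}\le3\eps .
\end{equation}

Let $\bar Q$ and $\bar K$ be the kernels given by Lemma~\ref{l:ext} for $Q$ and
$K$. For $i=0,\ldots,r-1$ and $s=t-i$, let $\Gamma_i$ be the law of a sequence
$(x_s,y_s,\ldots,x_t,y_t)$ generated by $\mu$, then $\bar Q$, and then $i$
applications of $\bar K$. Let $\mu_i$ be the law of $x_t$ under $\Gamma_i$, and
let $m_i$ be its conditional law given $(y_s,\ldots,y_t)$. These objects do not
depend on $t$ or $\pi$.

Restricted to the event that step $s$ is marked, the law of $(h_{s-1},x_s)$ is
bounded above by $\Law(h_{s-1})\otimes\mu$. Apply Lemma~\ref{l:ext} once with
$L=Q$ and $i$ times with $L=K$. We obtain a constant $C$, independent of $t$,
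$\pi$, and $i<r$, such that the law of $(h_{s-1},x_s,y_s,\ldots,x_t,y_t)$,
restricted to this event, has excess at most $\eta$ over
$C\Law(h_{s-1})\otimes\Gamma_i$. By \eqref{mark}, the law of $x_t$ has excess at
most $4\eps$ over $C\sum_i\mu_i$. This proves (S).

Under $\Law(h_{s-1})\otimes\Gamma_i$ the pair $(h_t,x_t)$ has a law of the form
$\sigma_i\otimes m_i$, where $\sigma_i$ is a probability measure on histories.
Let $\sigma$ be the law of $h_t$ under $P^\pi_p$, and let
$F_i=\{\ell(\sigma,\sigma_i;\cdot)\ge\log\eta\}$. Then
$\sigma(F_i)\ge1-\eta$, and $\sigma_i\le\sigma/\eta$ on $F_i$. So, for each
Borel set $G$,
\[
P^\pi_p\{(h_t,x_t)\in G,\ \mbox{step }t-i\mbox{ is marked}\}
\le2\eta+(C/\eta)(\sigma\otimes m_i)(G).
\]
Put $m=r^{-1}\sum_im_i$, regarded as a kernel given $o^r_t$, and $M=rC/\eta$.
Summing over $i$ and using \eqref{mark}, we obtain
\[
\E^\pi_p\ex\big(z_t,Mm(\cdot|o^r_t)\big)
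=\ex(\sigma\otimes z_t,\,M\sigma\otimes m)\le5\eps .
\]
This proves (I).
\end{proof}

We say that \emph{the states are tight} if the family of the laws of $x_t$, over
all $t$ and $\pi$, is tight. This always holds if $\X$ is compact.

\begin{corollary}\label{c:suff}
Let Assumption {\rm(C)} hold. Each of the following conditions implies the
conclusions of Theorem~\ref{main}:

(i) Doeblin's condition holds in one step: there are $\mu\in\P(\X)$ and $\eta>0$
such that $P(B|x,a)\le1-\eta$ for all $x$ and $a$ whenever $\mu(B)\le\eta$;

(ii) the states are tight, and $P$ is setwise continuous in $(x,a)$;

(iii) the states are tight, $\X=\R^N$, and $x_{t+1}=F(x_t,a_t)+w_t$, where $F$
is Borel and bounded on bounded sets, and the noises $w_t$ are i.i.d.\ with a
law that is not singular with respect to the Lebesgue measure.
\end{corollary}

\begin{proof}
We verify Assumption~(N). Note that
$(\nu\wedge\mu)(\X)=\inf_B\{\mu(B)+\nu(\X\setminus B)\}$. In case (i) this gives
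$\gamma\ge\eta$. In the other two cases it suffices to show that $\gamma$ is
bounded away from zero on compact sets.

(ii) Let $\mu=\sum_{i\ge1}2^{-i}P(\cdot|x^i,a^i)$ for a dense sequence
$(x^i,a^i)$. By setwise continuity, $P(\cdot|x,a)\ll\mu$ for all $(x,a)$. If
$\gamma$ is not bounded away from zero on a compact set, then there are
$(x^{(n)},a^{(n)})\to(x,a)$ and sets $B_n$ with
$\mu(B_n)+P(\X\setminus B_n|x^{(n)},a^{(n)})\le2^{-n}$. Setwise continuity gives
$P(\bigcup_{n\ge l}B_n|x,a)=1$ for each $l$, while the $\mu$-measures of these
sets tend to $0$. This contradicts absolute continuity.

(iii) Let $\mu$ be the standard normal law with the density $\varphi$, and let
$g$ be the density of the absolutely continuous part of the noise. The function
$u\mapsto\int\min\{g(x-u),\varphi(x)\}dx$ is positive and continuous. Its value
at $u=F(x,a)$ is $(P(\cdot|x,a)\wedge\mu)(\X)$.
\end{proof}

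Case (ii) includes finite state sets, and countable discrete state sets with
tight states. In particular, it contains the theorem of Rosenberg et
al.~\cite{RSV}.

An MDMII is a POMDP in which $\X=\Y\times\W$ and the observation is the first
coordinate of the state; see Feinberg et al.~\cite[Section~6]{FKZ14}. We assume
that all actions are always available. If $\W$ is a singleton, this is a
completely observable model with a Borel state space. The next statement needs
no noise in the transitions.

\begin{corollary}\label{c:mdmii}
Let Assumptions {\rm(C)} and {\rm(S)} hold. Then the conclusions of
Theorem~\ref{main} hold (i) for an MDMII with a countable set $\W$ of
unobservable states, and (ii) for a POMDP without observations, that is, when
$\Y$ is a singleton.
\end{corollary}

\begin{proof}
We verify Assumption~(I).

(i) By Assumption~(S), for each $\eps>0$ there is a nonempty finite set $\W_0$
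such that $P^\pi_p\{x_t\notin\Y\times\W_0\}\le\eps$ for all $\pi$ and all large
$t$. Take $r=1$ and $M=|\W_0|$, and let $m(\cdot|y)$ be uniform on
$\{y\}\times\W_0$.

(ii) For each value of $\xi$, the measure $z_t$ is the law of $x_t$ under a
nonrandomized policy. So (I) follows from (S) with $Mm=\mu$.
\end{proof}

For example, suppose that there are no observations, $\A$ is finite, and each
action applies a transformation that preserves a probability measure $\mu$. If
$p\ll\mu$, then Assumption~(S) holds, because $\ex(z_t,M\mu)\le\ex(p,M\mu)$. In
this case Theorem~\ref{main} is an ergodic theorem for optimally chosen
compositions of measure-preserving transformations. The posterior distributions
need not form a totally bounded set in the total variation, as one sees for a
two-sided Bernoulli shift.

The remaining examples show that none of the three assumptions can be omitted.
For Assumption~(S) this is immediate: take the completely observable chain
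$x_{t+1}=x_t+1$ and a bounded sequence of costs whose Ces\`aro means diverge.

\begin{example}\label{ex1}
(The bound in \eqref{entropy} cannot be replaced with any rate of growth, even
if Assumptions {\rm(C)} and {\rm(S)} hold, $P$ is weakly continuous, and $Q$ is
continuous in the total variation.)
{\rm Let $\psi(t)\ge1$ and $\psi(t)\to\infty$. Split $\N$ into blocks $I_j$ with
$|I_j|=j$. Choose recursively positive decreasing numbers $\rho_j\le4^{-j}$,
$j\ge2$, so small that
\[
\sum_{i>j}i\rho_i\le\rho_j^4,\qquad
j\min\{1,t\rho_j\}\le2^{-j}\psi(t)\quad\mbox{for all }t\ge1 .
\]
Let $\rho_1=1-\sum_{j\ge2}j\rho_j$, and let $\rho\in\P(\N)$ assign the mass
$\rho_j$ to each index in $I_j$.

A state consists of a sequence $\omega\in\{0,1\}^\N$, an index $k\in\N$, and one
of three modes: \emph{learn}, \emph{bet}, and \emph{lost}. The sequence $\omega$
consists of independent fair bits and never changes. The index is drawn from
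$\rho$ independently at each step. The initial mode is \emph{learn}. In this
mode the observation is $(k,\omega_k)$, and in the other modes only $k$ is
observed. The actions are \emph{wait}, $0$, and $1$. In the mode \emph{learn},
the action \emph{wait} keeps the mode, and the other actions change it to
\emph{bet}. In the mode \emph{bet}, the action $\omega_k$ keeps the mode, and
the other actions change it to the absorbing mode \emph{lost}. The cost is $0$
in the mode \emph{bet} and $1$ otherwise.

In the product topology, $P$ is weakly continuous, and $Q$ and $c$ are locally
constant. Thus the conditions of Feinberg et al.~\cite[Theorem~5.7(i)]{FKZ14}
hold. The law of $x_t$ is bounded above by the product of the law of $\omega$,
the measure $\rho$, and the counting measure on the modes. Hence Assumption~(S)
holds.

Let $m(\cdot|y)$ be the law under which the index is the observed one, while
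$\omega$ and the mode are independent and uniform. Let $N_t$ be the number of
distinct indices among $k_1,\ldots,k_t$. Given $h_t$, the bits with other
indices are fair and independent of the rest of the state. So
$z_t\le3\cdot2^{N_t}m(\cdot|y_t)$. Since
$\E N_t\le\sum_jj\min\{1,t\rho_j\}\le1+\psi(t)/2$,
\[
\sup_\pi\E^\pi_p\,{\rm KL}\big(z_t\,\|\,m(\cdot|y_t)\big)\le2+\psi(t),
\qquad t\ge1 .
\]

We claim that $\liminf_nV_n(p)/n=0$ and $\limsup_nV_n(p)/n=1$. For
$n=\lceil\rho_j^{-3}\rceil$, wait for $\lceil\rho_j^{-2}\rceil$ steps and then
bet. With probability at least $1-j^2e^{-1/\rho_j}-n\rho_j^4$, all indices from
$I_1\cup\cdots\cup I_j$ appear during the waiting period, and no other index
appears before time $n$. Hence $V_n(p)/n\to0$ along these horizons.

Now let $n=\lfloor1/(2\rho_j)\rfloor$, and consider any policy. Each time a new
index appears in the mode \emph{bet}, the bet is lost with probability at least
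$1/2$. So the expected number of such times is at most $2$. As long as at least
$j/4$ indices from $I_j$ have not appeared, the next index is new with
probability at least $j\rho_j/4$, whatever the next mode is. The number of draws
from $I_j$ before time $n$ is binomial with mean at most $j/2$. By Chebyshev's
inequality, it exceeds $3j/4$ with probability at most $8/j$. Therefore the
expected time spent in the mode \emph{bet} before time $n$ is at most
$8/(j\rho_j)+8n/j=o(n)$. Hence $V_n(p)/n\to1$ along these horizons.}
\hfill$\Box$
\end{example}

For finite state sets, Renault~\cite{Re} needs no assumption on the action set.
This is not so for Borel state spaces.

\begin{example}\label{ex2}
(Doeblin's condition and Assumptions {\rm(S)} and {\rm(I)} do not imply the
existence of the uniform value without Assumption {\rm(C)}.)
{\rm Let $\X$ consist of $\{0,1\}^\N$, an initial state, and an absorbing state
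$\Delta$. There are no observations, and the cost is $1$ at $\Delta$ and $0$
elsewhere. Let $\A=\N$ with any compact metric, and let
$B_k=\{\omega:\omega_k=1\}$. At the initial state, action $k$ leads to the
uniform distribution on $B_k$. At $\omega\in B_k$ it leads to this distribution
with probability $1-1/k$ and to $\Delta$ otherwise. At $\omega\notin B_k$ it
leads to $\Delta$.

Let $\mu$ be the average of the uniform distribution on $\{0,1\}^\N$ and the
Dirac measure at $\Delta$. All transition probabilities, and hence all $z_t$
with $t\ge1$, are bounded above by $4\mu$. Thus Doeblin's condition and
Assumptions (S) and (I) hold. Repeating a large action $k$ shows that $V_n(p)=0$
for all $n$. However, each change of the action sends at least half of the
remaining mass to $\Delta$, and each eventually constant sequence of actions
leads to $\Delta$ almost surely. So the average cost of every policy is $1$.}
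\hfill$\Box$
\end{example}

\end{document}
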